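\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\st}{\operatorname{st}}

\begin{document}
\title[The definable $p$-adic Kirszbraun theorem]{A short proof of the
definable $p$-adic Kirszbraun theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\mathbb{Q}_p$. Cluckers and Martin showed
that every nonempty closed definable subset of $K^n$ is a definable
$1$-Lipschitz retract of $K^n$, so that definable $1$-Lipschitz maps have
definable $1$-Lipschitz extensions. We give a short proof of these results and
of their family versions. Besides Skolem functions and basic facts on dimension
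and generic differentiability, it uses only the Jacobian property of functions
of one variable. It needs neither cells with Lipschitz centers nor an induction
on $n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, Lipschitz means Lipschitz with constant $1$. A nonempty closed set
$X\subset\QQ_p^n$ is always a Lipschitz retract of $\QQ_p^n$: collapse each
maximal ball of the complement to one of the points of $X$ nearest to it.
Composing with this retraction extends any Lipschitz map on $X$. The
construction does not respect definability, however. Already for a line in the
plane, it sends the complement of $X$ onto a countably infinite set, and no
such set is semi-algebraic or subanalytic.

Over the reals, the extension theorem is due to Kirszbraun \cite{Kir} and its
definable version to Aschenbrenner and Fischer \cite{AF}. The definable
$p$-adic version was proved by Kuijpers \cite{Kui} in one variable and by
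Cluckers and Martin \cite{CM} in general. The proof in \cite{CM} starts from
the cell decomposition with Lipschitz centers of \cite[Proposition 4.6]{CH} and
adds a preparation statement to it. It then straightens the pieces of $X$ by
isometries, builds retractions by an analysis of Presburger sets, and glues
them, within a joint induction on three statements. Later work of Nowak
\cite{Now} treats Hensel minimal fields of equicharacteristic zero, with a loss
in the constant. It also rests on cells with Lipschitz centers, and on a double
induction.

The proof given here does not decompose $X$. Take any definable map $s$ which
sends each point to a nearest point of $X$. In each maximal ball of the
complement, we first project onto a definable set of the least possible
dimension, and then apply $s$. Minimality forces this composition to be
Lipschitz on subballs of a fixed relative size (Proposition \ref{prop:small}).
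Each maximal ball has a bounded number of such subballs, and an explicit
formula then gives a Lipschitz retraction (Lemma \ref{lemma:fold}).

\subsection{Main results}

Let $K$ be a finite extension of $\QQ_p$, with valuation $\ord$, norm
$|\cdot|$, valuation ring $\OK$ and uniformizer $\varpi$. Tuples and matrices
carry the maximum norm. As in \cite{CM}, we fix on $K$ the semi-algebraic
structure, the subanalytic structure, or an intermediate one coming from an
analytic structure in the sense of \cite{CLip}. Definable refers to this
structure, with parameters from $K$. We prove the two main theorems of
\cite{CM}; their family versions are Theorem \ref{theo:fam}.

\begin{theo}\label{theo:ext}
Let $X\subset K^n$ be nonempty and let $f:X\to K^\ell$ be definable and
Lipschitz. Then $f$ has a definable Lipschitz extension
$\widetilde f:K^n\to K^\ell$ with values in the closure of $f(X)$.
\end{theo}

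\begin{theo}\label{theo:ret}
For every nonempty definable $X\subset K^n$, there is a definable Lipschitz
retraction $r$ of $K^n$ onto the closure $\overline X$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:ext} from Theorem \ref{theo:ret}]
We argue as in \cite{CM}. By completeness, $f$ extends to a Lipschitz map
$\overline f:\overline X\to\overline{f(X)}$. Its graph is the closure of the
graph of $f$, hence definable. Take $\widetilde f=\overline f\circ r$.
\end{proof}

\begin{rem}
Our main input, Theorem \ref{theo:jac}, makes no Lipschitz assertion about
centers. It is one of the starting points of \cite{CCL} and \cite{CH}, and so
already underlies \cite{CM}. The piecewise Lipschitz theorems of \cite{CCL} and
\cite{CH} are not used. We neither use nor reprove the auxiliary result of
\cite{CM} on straightening by isometries.
\end{rem}

\subsection{Acknowledgement}

Several ideas are borrowed. Attaching to a ball the least dimension of a
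definable set meeting it comes from Halupczok's t-stratifications \cite{Hal}.
Choosing coordinates so as to bound derivatives by $1$ is a standard device,
used in \cite{CCL} and \cite{CH}. Lemma \ref{lemma:far} is a pointwise relative
of the comparison, in those two papers, between distances to the centers of a
cell and of its image. Our infinitesimal balls correspond to the coarsened
valuation used in \cite{CHRV}. Ordering the candidates to obtain an ultrametric
retraction is also a known method, see \cite[Theorem 2.9]{BDHM}.

\section{Preliminary results}

\subsection{Retractions}\label{sec:retr}

Let $X\subset K^n$ be closed, definable and nonempty, and let $\delta(x)$ be
the distance from $x$ to $X$. It is attained. A \emph{nearest-point map} is a
map $h$ with values in $X$ such that $|h(x)-x|=\delta(x)$ for all $x$ in its
domain. For $N\geq1$, put
\[
B_N(x)=\{z\in K^n \mid |z-x|\leq|\varpi^N|\,\delta(x)\}.
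\]
The function $\delta$ is constant on $B_N(x)$, so for fixed $N$ these sets
partition $K^n$. If $x\in X$, then $B_N(x)=\{x\}$. Otherwise $B_1(x)$ is the
largest ball around $x$ disjoint from $X$.

\begin{lemma}\label{lemma:crit}
A nearest-point map $r:K^n\to X$ which is Lipschitz on each $B_1(x)$ is a
Lipschitz retraction.
\end{lemma}

\begin{proof}
Clearly $r$ fixes $X$ pointwise. If $|x-x'|<\max(\delta(x),\delta(x'))$, then
$B_1(x)=B_1(x')$ and the hypothesis applies. Otherwise
\[
|r(x)-r(x')|\leq\max(\delta(x),|x-x'|,\delta(x'))=|x-x'|. \qedhere
\]
\end{proof}

\begin{lemma}[Folding Lemma]\label{lemma:fold}
Suppose that, for some $N\geq1$, there is a definable nearest-point map
$h:K^n\to X$ which is Lipschitz on each $B_N(x)$. Then there is a definable
Lipschitz retraction $K^n\to X$. For fixed $N$, this holds uniformly in
definable families.
\end{lemma}

\begin{proof}
Let $D$ be one of the balls $B_1(x)$ with $x\notin X$, and let $|\varpi^k|$ be
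the value of $\delta$ on $D$. We will find a set $E\subset D$ on which $h$ is
Lipschitz, and a Lipschitz map $g:D\to E$. Call the balls $B_N(x)\subset D$
\emph{small}. They are cosets of $\varpi^{k+N}\OK^n$, whence:
\begin{itemize}
\item[$(*)$] a map on a union of small balls is Lipschitz as soon as it is
Lipschitz on each of them and constant modulo $\varpi^{k+N}$ on their union.
\end{itemize}

The map $w(x)=h(x)-x$ has norm $|\varpi^k|$ on $D$ and is Lipschitz on small
balls. Define the \emph{color} of $x\in D$ to be
\[
\chi(x)=\varpi^{-k}w(x) \bmod \varpi^N \ \in(\OK/\varpi^N\OK)^n .
\]
It has a unit coordinate and is constant on small balls. It depends definably
on $x$, being determined by the integers $\min(N,\ord w_i(x)-k)$ and the
angular components modulo $\varpi^N$ of the $w_i(x)$. Independently of $D$,
order the finitely many possible colors, and fix for each color $c$ a linear
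form $\lambda_c$ with coefficients in $\OK$ such that
$\lambda_c(c)\equiv1 \bmod \varpi^N$.

Let $E$ consist of the points of $D$ having the first color that occurs in $D$.
By $(*)$, the map $w$ is Lipschitz on $E$, and hence so is $h$. Next put
$\tau(x)=\lambda_{\chi(x)}(w(x))$. Then
$\tau(x)\equiv\varpi^k \bmod \varpi^{k+N}$, so $\tau$ is Lipschitz on all of
$D$, again by $(*)$.

Fix an ordered set $R\subset\OK^n$ of representatives modulo $\varpi$. Let $V$
be the finite set of sums $\sum_{i=0}^{N-1}a_i\varpi^i$ with digits $a_i\in R$,
ordered lexicographically starting from $a_0$. For $x\in D$, put
\[
v(x)=\min\{v\in V\mid x+\tau(x)v\in E\},\qquad g(x)=x+\tau(x)v(x).
\]
As $E$ is a union of small balls, the condition on $v$ says that $v$ belongs to
$\varpi^{-k}(E-x)$. This is a nonempty union of cosets of $\varpi^N\OK^n$ in
$\OK^n$, so $v(x)$ exists. For $j\leq N$, the first $j$ digits of $v(x)$ depend
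only on the image of $\varpi^{-k}(E-x)$ modulo $\varpi^j$, hence only on $x$
modulo $\varpi^{k+j}$. Thus $|\varpi^k|\,|v(x)-v(x')|\leq|x-x'|$ on $D$, and
\[
|g(x)-g(x')|\leq\max\bigl(|x-x'|,\ |\tau(x)-\tau(x')|,\
|\varpi^k|\,|v(x)-v(x')|\bigr)=|x-x'|.
\]

So $h\circ g$ is Lipschitz on $D$, and it is a nearest-point map because
$g(D)\subset D$. Let $r$ be $h\circ g$ on each $D$ and the identity on $X$. By
Lemma \ref{lemma:crit}, $r$ is a Lipschitz retraction. It is defined from $X$
and $h$ by one first-order formula, which involves finitely many constants and
depends only on $K$, $n$ and $N$.
\end{proof}

\subsection{Dimension and generic points}\label{sec:dim}

Let $\KK$ be a sufficiently saturated elementary extension of $K$. Definable
sets and maps keep their names in $\KK$, and $|\cdot|$ denotes its valuation,
written multiplicatively. The largest value below $1$ is still $|\varpi|$. An
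element $\varepsilon$ is \emph{infinitesimal} if $|\varepsilon|\leq|\varpi^N|$
for all $N\in\mathbb N$. Since $\OK$ is compact, every $t\in\KK$ with
$|t|\leq1$ differs by an infinitesimal from a unique $\st(t)\in\OK$.

We use three standard facts.
\begin{enumerate}
\item There are definable Skolem functions \cite{vdD}, \cite{DvdD}. In each of
our structures this follows from ordinary cell decomposition, as in
\cite[Corollary 3.5]{CCL}.
\item Algebraic closure has the exchange property. An $A$-definable subset of
$\KK^d$ with empty interior contains no tuple independent over $A$
\cite[Section 6]{HM}.
\item The set of points where a definable map $\KK^d\to\KK^n$ is not
differentiable has empty interior; see \cite{DvdD}, or
\cite[Theorem 1.1]{Joh}.
\end{enumerate}
The references \cite{HM} and \cite{Joh} apply because our structures are
$P$-minimal \cite{DHM}.

Write $\langle A\rangle$ for the definable closure of $K\cup A$ in $\KK$. By
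(1), it is an elementary substructure, and so is also the algebraic closure.
The \emph{rank} of a tuple over $M=\langle A\rangle$ is the length of a maximal
subtuple independent over $M$. If $b$ is independent over $M$, then by (2) and
(3) every $M$-definable map is differentiable at $b$, and two $M$-definable
maps which agree at $b$ agree near $b$. Identities at $b$ may therefore be
differentiated.

\subsection{Functions of one variable}

The following is the Jacobian property of Cluckers and Lipshitz, combined with
ordinary cell decomposition \cite[Theorem 6.3.7]{CLip}. See
\cite[Corollary 3.7 and Proposition 3.11]{CCL} for the semi-algebraic and
subanalytic cases, and also \cite[Section 3]{CLoe} for analytic structures. The
$c_i$ are the centers of the cells.

\begin{theo}[Jacobian property]\label{theo:jac}
Let $f:K^m\times K\to K$ be definable. There are an integer $N\geq1$ and
finitely many definable functions $c_i:K^m\to K$ with the following property.
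Let $y\in K^m$, let $t\in K$ differ from all $c_i(y)$, and let $B$ be the
closed ball of radius $|\varpi^N|\min_i|t-c_i(y)|$ around $t$. Then
$f_y=f(y,\cdot)$ is differentiable on $B$, the set $f_y(B)$ is a point or a
ball, and
\[
|f_y(t_1)-f_y(t_2)|=|f_y'(t)|\,|t_1-t_2|\qquad\text{for all }t_1,t_2\in B.
\]
\end{theo}

For the next two lemmas, fix $M=\langle A\rangle$ and a value
$\rho\in|\KK^\times|$. Put
\[
\mu=\{\varepsilon\in\KK \mid |\varepsilon|\leq|\varpi^N|\rho
\text{ for all }N\in\mathbb N\},
\]
and say that $t\in\KK$ is \emph{far from $M$} if $|t-c|\geq\rho$ for all
$c\in M$.

\begin{lemma}\label{lemma:monad}
Let $t$ be far from $M$. Then all elements of $t+\mu$ have the same type over
$M$. Moreover, every $M$-definable $f:\KK\to\KK$ multiplies distances on
$t+\mu$ by $|f'(t)|$, and $f(t+\mu)=f(t)+f'(t)\mu$.
\end{lemma}

\begin{proof}
Transfer Theorem \ref{theo:jac} to $\KK$, taking for $y$ the parameters of $f$.
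The $c_i(y)$ lie in $M$, so $B$ contains $t+\mu$. This gives the assertions on
$f$. The characteristic function of an $M$-definable set cannot be injective on
$B$, so it is constant there. This gives the assertion on types.
\end{proof}

\begin{lemma}\label{lemma:far}
Let $f:\KK\to\KK$ be $M$-definable, let $t\notin M$, and put $z=f(t)$.
\begin{itemize}
\item[(a)] If $z$ is far from $M$ and $|f'(t)|\leq1$, then $t$ is far from $M$.
\item[(b)] If $t$ is far from $M$ and $|f'(t)|\geq1$, then $z$ is far from $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Whenever $z\notin M$, exchange gives an $M$-definable function $g$ with
$g(z)=t$, and differentiating $g(f(t))=t$ gives $g'(z)f'(t)=1$.

(a) Suppose that $|t-c|<\rho$ for some $c\in M$. Subtract from $f$ the function
$\xi\mapsto\st(f'(t))\,(\xi-c)$. This moves $z$ by less than $\rho$, so $z$
remains far from $M$. We may thus assume that $f'(t)$ is infinitesimal. Then
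$f'(t)(c-t)\in\mu$. With $g$ as above, Lemma \ref{lemma:monad} yields
\[
c\in t+g'(z)\mu=g(z+\mu).
\]
So $g$ takes the value $c$ at an element having the same type as $z$ over $M$.
Hence $t=g(z)=c\in M$, a contradiction.

(b) By Lemma \ref{lemma:monad}, $f$ is not constant on $t+\mu$, although all
elements of this set have the same type over $M$. Hence $z\notin M$, and we can
apply (a) to $g$ at $z$.
\end{proof}

\section{Proofs of the main results}

It remains to verify the hypothesis of the Folding Lemma. We do so directly in
families, with $\delta$ and $B_N$ referring to the fiber under consideration.

\begin{prop}\label{prop:small}
Let $Y\subset K^m$ be definable, and let $(X_y)_{y\in Y}$ be a definable family
of nonempty closed subsets of $K^n$. There are an integer $N\geq1$ and a
definable family of nearest-point maps $h_y:K^n\to X_y$ which are Lipschitz on
each $B_N(x)$.
\end{prop}

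\begin{proof}
\textbf{Step 1.} \emph{Reduction to an infinitesimal ball.}
Say that a definable map $h:Y\times K^n\to K^n$ \emph{works} on a set $S$, for
the parameter $y$, if $h_y|_S$ is a Lipschitz nearest-point map to $X_y$. It
suffices to find, for each $y\in Y(\KK)$ and $x\in\KK^n$, some $h$ which works
on $\bigcap_N B_N(x)$. Indeed, a failure to work is witnessed by at most two
points, so by saturation $h$ then works on some $B_N(x)$. The latter is a
definable condition on $(y,x)$, and it persists when $N$ increases. By
saturation again, one integer $N$ and finitely many maps $h$ suffice for all
$(y,x)$. On each $B_N(x)$, use the first of these maps that works there.

So fix $y$ and $x$. Ranks, independence, types and definability are now
understood over $\langle y\rangle$, and we drop the index $y$. If $x\in X$, the
identity works. Otherwise put $\rho=\delta(x)$ and
\[
D=B_1(x)=\{z\in\KK^n\mid|z-x|<\rho\}.
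\]
With $\mu$ as above, $\bigcap_N B_N(x)=x+\mu^n$. Using a Skolem function, fix
any definable nearest-point map $s:\KK^n\to X$.

\smallskip
\textbf{Step 2.} \emph{A point of least rank.}
Choose $a\in D$ whose rank $d$ is as small as possible. Some coordinate $\tau$
of $s(a)-a$ has norm $\rho$. The point $a+\tau\st((x-a)/\tau)$ is definable
from $a$ and lies in $x+\mu^n\subset D$, so it too has rank $d$. We may
therefore assume that $a\in x+\mu^n$. If $d=0$, the constant map $s(a)$ is
definable and works. Assume that $d>0$.

Write $a=G(b)$, with $G$ definable and $b$ an independent subtuple of $a$ of
length $d$. The $n\times d$ Jacobian matrix $J=G'(b)$ contains the identity
matrix of size $d$. Select $d$ rows of $J$ whose determinant has maximal norm.
Let $\pi:\KK^n\to\KK^d$ be the corresponding coordinate projection, and put
$u=\pi(a)$. The tuple $u$ is independent. Otherwise one of its coordinates
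would be a definable function of an independent tuple of the others, and the
chain rule would make the selected rows linearly dependent. Hence $a=F(u)$ for
a definable $F:\KK^d\to\KK^n$. Differentiating $G(b)=F(\pi G(b))$ gives
$F'(u)=J(\pi J)^{-1}$, so Cramer's rule shows that
\begin{equation}\label{eq:cramer}
|F'(u)|\leq1.
\end{equation}

\smallskip
\textbf{Step 3.} \emph{The map $h=s\circ F\circ\pi$ works on $x+\mu^n$.}
Put $W=s\circ F-F$. Let $P$ be the set of those $v\in u+\mu^d$ which have the
same type as $u$ and satisfy $F(v)\in D$. Thus $u\in P$. Let $e_1,\dots,e_d$ be
the standard basis of $\KK^d$. We claim that, for $v\in P$ and $1\leq j\leq d$,
\begin{equation}\label{eq:claim}
F\text{ and }W\text{ are Lipschitz on }v+\mu e_j,
\qquad\text{and}\qquad v+\mu e_j\subset P.
\end{equation}

Let $M=\langle y,(v_i)_{i\neq j}\rangle$, and view the coordinates of $F$ and
$W$ as $M$-definable functions of the $j$-th variable. Since $v$ has the type
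of $u$, we have $v_j\notin M$ and, by \eqref{eq:cramer},
$|\partial_jF(v)|\leq1$. Points of $M^n$ have rank less than $d$, so none of
them lies in $D$. As $F(v)\in D$, some coordinate of $F(v)$ must be far from
$M$. By Lemma \ref{lemma:far}(a), $v_j$ is far from $M$.

On the other hand, $|W(v)|=\delta(F(v))=\rho$ and $0\in M$, so no coordinate of
$\varpi W(v)$ is far from $M$. Lemma \ref{lemma:far}(b) now gives
$|\varpi\,\partial_jW(v)|<1$, that is, $|\partial_jW(v)|\leq1$. By Lemma
\ref{lemma:monad}, $F$ and $W$ are Lipschitz on $v+\mu e_j$, and all points of
this set have the type of $v$. In particular $F$ maps it into
$F(v)+\mu^n\subset D$. This proves \eqref{eq:claim}.

One can pass between any two points of $u+\mu^d$ by changing one coordinate at
a time. So \eqref{eq:claim} shows that $P=u+\mu^d$ and, by the ultrametric
inequality, that $s\circ F=F+W$ is Lipschitz on $P$. Since
$\pi(x+\mu^n)=P$, the map $h$ is Lipschitz on $x+\mu^n$. Finally, for
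$z\in x+\mu^n$ both $z$ and $F(\pi(z))$ lie in $D$. Hence the point
$h(z)\in X$ is at distance $\rho=\delta(z)$ from $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ret}]
Apply Proposition \ref{prop:small} to $\overline X$, with $Y$ a point, and then
Lemma \ref{lemma:fold}.
\end{proof}

The family versions require no further work.

\begin{theo}\label{theo:fam}
Let $Y\subset K^m$ and $X\subset Y\times K^n$ be definable.
\begin{itemize}
\item[(a)] There is a definable $r:Y\times K^n\to K^n$ such that $r_y$ is a
Lipschitz retraction onto $\overline{X_y}$ whenever $X_y$ is nonempty.
\item[(b)] Let $f:X\to K^\ell$ be definable, with every $f_y$ Lipschitz. There
is a definable $\widetilde f:Y\times K^n\to K^\ell$ such that every
$\widetilde f_y$ is a Lipschitz extension of $f_y$, with values in
$\overline{f_y(X_y)}$ whenever $X_y$ is nonempty.
\end{itemize}
\end{theo}

\begin{proof}
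Where $X_y$ is empty, take both maps to be zero. The remaining sets
$\overline{X_y}$ form a definable family, so Proposition \ref{prop:small} and
Lemma \ref{lemma:fold} give (a). For (b), take
$\widetilde f_y=\overline{f_y}\circ r_y$, as in the proof of Theorem
\ref{theo:ext}.
\end{proof}

\end{document}
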